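\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
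\newcommand{\rd}{\mathrm{d}}
\newcommand{\std}{\,\rd}
\newcommand{\amin}{\alpha_{\min}}
\newcommand{\Qin}{Q_{\mathrm{in}}}
\newcommand{\Qout}{Q_{\mathrm{out}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Hadamard powers of complex matrices]{Hadamard powers of complex
matrices: the critical exponent and sharp extrapolation of character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
FitzGerald and Horn proved that every real power $\alpha \geq n - 2$ acts
entrywise to preserve positive semidefiniteness on $n \times n$ matrices
with positive entries. In 2001, Zhan asked what happens for complex
matrices. Guillot, Khare and Rajaratnam showed that the critical exponent
for the map $r e^{i \theta} \mapsto r^\alpha e^{i \beta \theta}$ lies
between $n - 2$ and $| \beta | + 2 n - 6$.

We lower the upper bound to $| \beta | + 8 n / 7 + 2 \sqrt{n}$, which
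removes six sevenths of the gap to leading order when $\beta$ is fixed.
The exact value is not determined. We obtain corresponding results for
Loewner monotonicity, convexity and super-additivity.

The proof rests on a sharp extrapolation theorem. For a broad class of
weights, a sum of $r$ products of unimodular phases on the Boolean cube
can be extrapolated from an interval of slices with exactly the same
constant as a polynomial of degree less than $r$ in one variable.
\end{abstract}

\maketitle

\section{Background and setup}

Let $\cP_n( \C )$ denote the cone of $n \times n$ positive semidefinite
complex matrices. A function $f$ \emph{preserves positivity} on a subset
of this cone if $f[ A ] := \bigl( f( a_{i j} ) \bigr)$ is positive
semidefinite for each $A = ( a_{i j} )$ in the subset. By Schur's product
theorem~\cite{Schur}, the monomials $z^p \overline{z}^q$ with non-negative
integer exponents have this property on $\cP_n( \C )$ for every $n$.

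Fractional powers are sensitive to the dimension. FitzGerald and
Horn~\cite{FH} showed that a non-integer power $x^\alpha$ preserves
positivity on $n \times n$ matrices with positive entries if and only if
$\alpha \geq n - 2$. The same threshold governs the odd and even extensions
of $x^\alpha$ to the real line \cite{BE, Hiai, GKR-real}. For positive
entries much more is now known. Sharp bounds for a negative coefficient in
a sum of powers were found in \cite{BGKP, KT}, and Bouthat and
Guillot~\cite{BG} have characterised all preservers in each fixed
dimension. For complex entries, even the power functions are not
understood.

\subsection{The critical exponent for complex matrices}

\begin{definition}
For $\alpha > 0$ and $\beta \in \Z$, let
\[
\Psi_{\alpha, \beta}( z ) := | z |^\alpha ( z / | z | )^\beta
\quad \textrm{if } z \neq 0, \qquad \Psi_{\alpha, \beta}( 0 ) := 0.
\]
The \emph{critical exponent} $\amin( n, \beta )$ is the least number such
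that $\Psi_{\alpha, \beta}$ preserves positivity on $\cP_n( \C )$ for
every $\alpha \geq \amin( n, \beta )$.
\end{definition}

In 2001, Zhan asked whether the theorem of FitzGerald and Horn extends to
$\Psi_{\alpha, 1}$; see \cite[Acknowledgments]{Hiai} and
\cite[Section~3]{GKR}. The case $\beta = 0$ is equally natural, as it asks
when the moduli $| \langle \bv_i, \bv_j \rangle |^\alpha$ of the inner
products of $n$ complex vectors must form a positive semidefinite matrix.
Guillot, Khare and Rajaratnam settled the case $n = 3$. Their bounds for
larger $n$ are the best that we have found in the literature.

\begin{theorem}[{\cite[Theorem~C and its corollaries]{GKR}}]\label{TGKR}
If $n \geq 4$ and $\beta \in \Z$ then
\[
\max\Bigl\{ n - 2, \, | \beta | +
2 \Bigl\lfloor \frac{\sqrt{8 n + 1} - 5}{2} \Bigr\rfloor \Bigr\}
\leq \amin( n, \beta ) \leq | \beta | + 2 n - 6.
\]
\end{theorem}

The factor $2$ in the upper bound has a simple explanation. The induction
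of FitzGerald and Horn trades one row of the matrix for one derivative of
the function, and for $z^a \overline{z}^b$ all of the derivatives may fall
on $\overline{z}$. The resulting terms have coefficients of both signs
once the order exceeds $b + 1$. Our first main result comes from
controlling these terms.

\begin{theorem}\label{T1}
If $n \geq 4$ and $\beta \in \Z$ then
\[
\amin( n, \beta ) \leq | \beta | + \frac{8 n}{7} + 2 \sqrt{n}.
\]
\end{theorem}

Thus, for fixed $\beta$, every limit point of $\amin( n, \beta ) / n$ lies
in $[ 1, 8 / 7 ]$. This falls short of a complete answer to Zhan's
question: we neither prove nor disprove that $\amin( n, 1 ) = n - 2$.
Theorem~\ref{T1} is deduced from Theorem~\ref{Tmain} below, which has a
finer dependence on $\beta$ and also covers derivatives.

\subsection{Extrapolation of character sums}

The terms with negative coefficients will be indexed by very small and
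very large subsets of $[ k ] := \{ 1, \ldots, k \}$. We need to bound them
using the subsets of intermediate size. Let $\T$ denote the unit circle.

\begin{definition}\label{Dsum}
An \emph{$r$-term character sum} is a function on the subsets of $[ k ]$
of the form
\begin{equation}\label{Esum}
F( S ) = \sum_{i = 1}^r c_i \prod_{j \in S} \omega_{i j},
\qquad \textrm{where } c_i \in \C \textrm{ and } \omega_{i j} \in \T.
\end{equation}
Its mean square on the $p$th slice is
\[
M_F( p ) := \binom{k}{p}^{-1} \sum_{| S | = p} | F( S ) |^2
\qquad ( p = 0, \ldots, k ).
\]
A function $W : I \to ( 0, \infty )$ on an interval of integers $I$ is an
\emph{admissible weight} if there is a positive measure $\mu$ on
$( 0, \infty )$ such that $1 / W( p ) = \int \lambda^p \std \mu( \lambda )$
for all $p \in I$.
\end{definition}

\begin{theorem}\label{T2}
Let $W$ be an admissible weight on a non-empty interval of integers
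$I \subseteq \{ 0, \ldots, k \}$, let
$q \in \{ 0, \ldots, k \} \setminus I$, and let $r \geq 1$ and $K > 0$.
The following are equivalent.
\begin{enumerate}
\item Every complex polynomial $g$ of degree less than $r$ satisfies
\[
| g( q ) |^2 \leq K \sum_{p \in I} W( p ) | g( p ) |^2.
\]
\item Every $r$-term character sum $F$ satisfies
\[
M_F( q ) \leq K \sum_{p \in I} W( p ) M_F( p ).
\]
\end{enumerate}
\end{theorem}

In other words, the worst case occurs when all $r k$ phases coalesce.
Suppose that $I$ has exactly $r$ elements and $\omega_{i j}$ does not
depend on $j$. Then the extrapolation coefficients are hook Schur
polynomials up to sign, and the theorem reduces to the estimate, by
positivity of their coefficients and the triangle inequality, that
underlies the sharp threshold of Belton, Guillot, Khare and
Putinar~\cite{BGKP}. Here we need longer intervals and phases that vary
with $j$, and we use subordination in place of coefficient positivity.
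Extrapolation bounds for sparse exponential sums on the real line have been
studied by Chen and Price~\cite{CP} and by Zhang~\cite{Zhang}; those
results are not used below.

\subsection*{Organisation of the paper}

Section~\ref{Sextra} proves Theorem~\ref{T2}. In Section~\ref{Shahn}, we
combine it with the difference equation for Hahn polynomials to show that
a signed hypergeometric form is non-negative on character sums.
Section~\ref{Spowers} applies this to Hadamard powers and closes with a
question that isolates what is still missing. A list of symbols precedes
the bibliography.

\section{Dirichlet averages, subordination and extrapolation}\label{Sextra}

Condition (1) of Theorem~\ref{T2} can be encoded by a polynomial in one
variable with a zero of order $r$ at~$1$. We lift this to a polynomial in
$r$ variables, whose polar form gives a linear relation among the values of
any $r$-term character sum. We then show that lifting does not increase the
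size of the coefficients.

\subsection{Lifting a polynomial}

Let $\Delta := \{ \bu \in [ 0, 1 ]^r : u_1 + \cdots + u_r = 1 \}$, equipped
with its uniform probability measure, and write
$\bu \cdot \bx := \sum_i u_i x_i$. We begin with a standard change of
variables for Dirichlet averages; see \cite{Carlson} for the general
theory.

\begin{lemma}\label{Lsimplex}
If $\bt \in ( 0, \infty )^r$ and $\phi$ is continuous on $\Delta$ then
\[
\int_\Delta \phi( \bv ) \std \bv = t_1 \cdots t_r \int_\Delta
\phi\Bigl( \frac{u_1 t_1}{\bu \cdot \bt}, \ldots,
\frac{u_r t_r}{\bu \cdot \bt} \Bigr)
\frac{\rd \bu}{( \bu \cdot \bt )^r}.
\]
\end{lemma}

\begin{proof}
The left-hand side equals
$\int_{( 0, \infty )^r} \phi( \bw / \sum_i w_i ) \,
e^{-\sum_i w_i} \std \bw$. Substitute $w_i = s u_i t_i$, with $s > 0$ and
$\bu \in \Delta$, and integrate over $s$.
\end{proof}

\begin{definition}\label{Dlift}
Let $R( z ) = \sum_{s = 0}^m R_s z^s = ( 1 - z )^r G( z )$, where $G$ is a
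polynomial. The \emph{lift} of $R$ is
\[
R^\sharp( \bx ) := \prod_{i = 1}^r ( 1 - x_i )
\int_\Delta G( \bu \cdot \bx ) \std \bu \qquad ( \bx \in \C^r ),
\]
a polynomial of total degree at most $m$. We let $\Lambda_s$ be the
symmetric $s$-linear form on $\C^r$ such that
$\Lambda_s( \bx, \ldots, \bx )$ is the homogeneous part of $R^\sharp$ of
degree~$s$.
\end{definition}

Along each line through the origin, the average of $G$ is a convolution of
the type studied in Ruscheweyh's theory of prestarlike
functions~\cite{Rus}. We shall need estimates for $\Lambda_s$ at distinct
arguments, and we prove these directly.

\begin{lemma}\label{Lgap}
If $R( z ) = 1 + O( z^d )$ for some $d \geq 1$ then $\Lambda_0 = 1$ and
$\Lambda_s = 0$ for $0 < s < d$.
\end{lemma}

\begin{proof}
We have that $G( z ) = ( 1 - z )^{-r} + O( z^d )$. Lemma~\ref{Lsimplex},
with $\phi = 1$ and $t_i = 1 - x_i$, gives
$\int_\Delta ( 1 - \bu \cdot \bx )^{-r} \std \bu =
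\prod_i ( 1 - x_i )^{-1}$ for small real $\bx$. Hence
$R^\sharp( \bx ) = 1 + O( | \bx |^d )$.
\end{proof}

The next lemma uses the uniqueness of the polar form, or blossom, of a
polynomial~\cite{Ramshaw}.

\begin{lemma}\label{Lrelation}
Let $F$ be as in \eqref{Esum} and set
$\bx^{( j )} := ( \omega_{1 j}, \ldots, \omega_{r j} )$. Suppose
$S \subseteq [ k ]$ has $q \geq m$ elements, and let
$( j_1, \ldots, j_q )$ be a uniformly random ordering of $S$. Then
\begin{equation}\label{Erelation}
\sum_{s = 0}^m \E\Bigl[
\Lambda_s\bigl( \bx^{( j_1 )}, \ldots, \bx^{( j_s )} \bigr) \,
F\bigl( S \setminus \{ j_1, \ldots, j_s \} \bigr) \Bigr] = 0.
\end{equation}
\end{lemma}

\begin{proof}
We may relabel so that $S = [ q ]$, and by linearity it suffices to treat
a single term $F( S' ) = \prod_{j \in S'} \omega_{i j}$. Put
$\by^{( j )} := \bx^{( j )} / \omega_{i j}$. The left-hand side of
\eqref{Erelation} is then $F( S )$ multiplied by
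\[
P\bigl( \by^{( 1 )}, \ldots, \by^{( q )} \bigr) :=
\sum_{s = 0}^m \E \,
\Lambda_s\bigl( \by^{( j_1 )}, \ldots, \by^{( j_s )} \bigr).
\]
The function $P$ is symmetric, is affine in each vector argument, and
satisfies $P( \by, \ldots, \by ) = R^\sharp( \by )$. Every $\by^{( j )}$
lies in the affine hyperplane $\{ y_i = 1 \}$, on which $R^\sharp$
vanishes. Thus, for all $t_1, \ldots, t_q > 0$,
\[
0 = \Bigl( \sum_j t_j \Bigr)^q
R^\sharp\Bigl( \frac{\sum_j t_j \by^{( j )}}{\sum_j t_j} \Bigr) =
\sum_{l_1, \ldots, l_q = 1}^q t_{l_1} \cdots t_{l_q} \,
P\bigl( \by^{( l_1 )}, \ldots, \by^{( l_q )} \bigr).
\]
The coefficient of $t_1 \cdots t_q$ on the right is
$q! \, P( \by^{( 1 )}, \ldots, \by^{( q )} )$, so this is zero.
\end{proof}

\subsection{A multilinear subordination inequality}

The following result is the main step. Its proof adapts the argument for
Littlewood's subordination principle~\cite{Littlewood} to non-commuting
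weighted shifts.

\begin{proposition}\label{Psub}
Let $R$ and $\Lambda_s$ be as in Definition~\ref{Dlift}. Let
$\bx^{( 1 )}, \ldots, \bx^{( q )} \in \T^r$, where $q \geq m$, and let
$( j_1, \ldots, j_q )$ be a uniformly random ordering of $[ q ]$. Then, for
every $\rho > 0$,
\begin{equation}\label{Esub}
\sum_{s = 0}^m \rho^{2 s} \, \E \bigl|
\Lambda_s\bigl( \bx^{( j_1 )}, \ldots, \bx^{( j_s )} \bigr) \bigr|^2
\leq \sum_{s = 0}^m \rho^{2 s} | R_s |^2.
\end{equation}
\end{proposition}

\begin{proof}
By continuity, we may suppose that $\rho \neq 1$. Set
\[
c := \min\{ \rho, 1 / \rho \} < 1, \qquad \tau := \max\{ 1, \rho \}
\qquad \textrm{and} \qquad H( z ) := ( 1 - c z )^r G( \rho z ).
\]
If $| z | = 1$ then $| 1 - \rho z | = \tau | 1 - c z |$, so
$| R( \rho z ) | = \tau^r | H( z ) |$. Writing $H( z ) = \sum_s H_s z^s$,
we see from Parseval's identity that
\begin{equation}\label{Eparseval}
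\tau^{2 r} \sum_s | H_s |^2 = \sum_s \rho^{2 s} | R_s |^2.
\end{equation}

We work with formal power series in non-commuting variables
$Y_1, \ldots, Y_r$. For $\bu \in \Delta$, define a series $Z_\bu$ with zero
constant term by
\begin{equation}\label{EZ}
( 1 - c Z_\bu )^{-1} = \sum_{i = 1}^r u_i ( 1 - c Y_i )^{-1}.
\end{equation}
Its coefficients are polynomials in $\bu$. Let
\begin{equation}\label{EPhi}
\Phi := \Bigl( \prod_{i = 1}^r ( 1 - \rho Y_i ) ( 1 - c Y_i )^{-1} \Bigr)
\int_\Delta H( Z_\bu ) \std \bu,
\end{equation}
where the product is taken in increasing order of $i$.

We first identify $\Phi$ when the variables commute. Replace each $Y_i$ by
a small real number $y_i$, and let $z_\bu$ be the corresponding value of
$Z_\bu$. If $t_i := ( 1 - c y_i )^{-1}$ and
$v_i := u_i t_i / ( \bu \cdot \bt )$ then
\[
1 - c \, \bv \cdot \by = \sum_i \frac{v_i}{t_i} =
\frac{1}{\bu \cdot \bt} = 1 - c z_\bu.
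\]
Hence $\bv \cdot \by = z_\bu$, and Lemma~\ref{Lsimplex} gives
\[
\int_\Delta G( \rho \, \bv \cdot \by ) \std \bv =
\prod_{i = 1}^r ( 1 - c y_i )^{-1} \int_\Delta H( z_\bu ) \std \bu.
\]
The commutative image of $\Phi$ is therefore $R^\sharp( \rho \by )$.
Write the part of $\Phi$ of degree $s$ as
$\sum \phi_{i_1 \ldots i_s} Y_{i_s} \cdots Y_{i_1}$, and define
\[
L_s\bigl( \bw^{( 1 )}, \ldots, \bw^{( s )} \bigr) :=
\sum \phi_{i_1 \ldots i_s} w^{( 1 )}_{i_1} \cdots w^{( s )}_{i_s}.
\]
We have shown that the symmetrisation of $L_s$ is $\rho^s \Lambda_s$.

Next, fix an ordering $( j_1, \ldots, j_q )$. Let $\be_0, \ldots, \be_m$ be
an orthonormal basis of $\C^{m + 1}$, and substitute for the variables the
weighted shifts
\[
Y_i \be_{s - 1} := x^{( j_s )}_i \be_s \quad ( 1 \leq s \leq m ),
\qquad Y_i \be_m := 0.
\]
These are contractions, and any product of $m + 1$ of them is zero, so the
substitution is valid in every formal series. Moreover,
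\begin{equation}\label{Eoutput}
\Phi \be_0 = \sum_{s = 0}^m
L_s\bigl( \bx^{( j_1 )}, \ldots, \bx^{( j_s )} \bigr) \be_s.
\end{equation}

We claim that each $Z_\bu$ is a contraction. Given $\bv \in \C^{m + 1}$,
the set $\{ \bw : \| \bw - \bv \| \leq c \| \bw \| \}$ is a closed ball,
because $c < 1$. It contains $\bw_i := ( 1 - c Y_i )^{-1} \bv$, since
$\bw_i - \bv = c Y_i \bw_i$. By convexity and \eqref{EZ}, it also contains
$\bw := ( 1 - c Z_\bu )^{-1} \bv$. Thus
$c \| Z_\bu \bw \| = \| \bw - \bv \| \leq c \| \bw \|$, and every vector
$\bw$ arises in this way. This proves the claim.

The range of $Z_\bu$ is orthogonal to $\be_0$. Writing
$H( z ) = H_0 + z \widetilde{H}( z )$, we obtain
\[
\| H( Z_\bu ) \be_0 \|^2 =
| H_0 |^2 + \| Z_\bu \widetilde{H}( Z_\bu ) \be_0 \|^2 \leq
| H_0 |^2 + \| \widetilde{H}( Z_\bu ) \be_0 \|^2.
\]
By induction on the degree,
$\| H( Z_\bu ) \be_0 \|^2 \leq \sum_s | H_s |^2$.

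Each factor of the product in \eqref{EPhi} has norm at most $\tau$. Indeed,
it is the identity if $\rho < 1$. If $\rho > 1$ then it equals
$\rho ( c - Y_i ) ( 1 - c Y_i )^{-1}$, and
\[
\| ( 1 - c Y_i ) \bw \|^2 - \| ( c - Y_i ) \bw \|^2 =
( 1 - c^2 ) \bigl( \| \bw \|^2 - \| Y_i \bw \|^2 \bigr) \geq 0.
\]
Combining these bounds with \eqref{Eparseval} and \eqref{Eoutput} shows
that
\[
\sum_{s = 0}^m
\bigl| L_s\bigl( \bx^{( j_1 )}, \ldots, \bx^{( j_s )} \bigr) \bigr|^2
\leq \sum_{s = 0}^m \rho^{2 s} | R_s |^2.
\]
Finally, we average over the ordering. The conditional expectation of
$L_s( \bx^{( j_1 )}, \ldots, \bx^{( j_s )} )$ given the set
$\{ j_1, \ldots, j_s \}$ is
$\rho^s \Lambda_s( \bx^{( j_1 )}, \ldots, \bx^{( j_s )} )$, so \eqref{Esub}
follows from Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Suppose (2) holds. For $0 \leq l < r$ and real $\epsilon \neq 0$, the
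function
$S \mapsto \bigl( ( e^{i \epsilon | S |} - 1 ) / i \epsilon \bigr)^l$ is a
linear combination of the $r$ characters $e^{i j \epsilon | S |}$ with
$0 \leq j < r$, and it tends to $| S |^l$ as $\epsilon \to 0$. Hence
$S \mapsto g( | S | )$ is a limit of $r$-term character sums whenever
$\deg g < r$, which gives (1).

Now suppose (1) holds. The function $S \mapsto F( [ k ] \setminus S )$ is
again an $r$-term character sum, and $p \mapsto W( k - p )$ is again
admissible. We may therefore assume that $q > \max I$. Set
$d := q - \max I$ and $m := q - \min I$.

By (1) and the Riesz representation theorem, there are scalars $\xi_p$ such
that
\[
g( q ) = \sum_{p \in I} \xi_p g( p ) \quad \textrm{whenever } \deg g < r,
\qquad \textrm{and} \qquad
\sum_{p \in I} \frac{| \xi_p |^2}{W( p )} \leq K.
\]
Let $R( z ) := 1 - \sum_{p \in I} \xi_p z^{q - p}$. Taking
$g( p ) = ( q - p )^l$ shows that $( z \, \rd / \rd z )^l R$ vanishes at
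$1$ for $0 \leq l < r$, so $( 1 - z )^r$ divides $R$. Furthermore,
$R( z ) = 1 + O( z^d )$ and $\deg R \leq m \leq q$.

Fix $S$ with $| S | = q$. In the notation of Lemma~\ref{Lrelation}, write
$X_s := \Lambda_s( \bx^{( j_1 )}, \ldots, \bx^{( j_s )} )$ and
$S_s := S \setminus \{ j_1, \ldots, j_s \}$. Lemmas~\ref{Lgap}
and~\ref{Lrelation} give $F( S ) = -\sum_{s = d}^m \E[ X_s F( S_s ) ]$, and
so, by the Cauchy--Schwarz inequality,
\begin{equation}\label{ECS}
| F( S ) |^2 \leq
\Bigl( \sum_{s = d}^m \frac{\E | X_s |^2}{W( q - s )} \Bigr)
\Bigl( \sum_{s = d}^m W( q - s ) \, \E | F( S_s ) |^2 \Bigr).
\end{equation}
The terms with $s < d$ sum to $1$ on each side of \eqref{Esub}. Remove
them, put $\rho = \lambda^{-1 / 2}$, multiply by $\lambda^q$ and integrate
against the measure $\mu$ of Definition~\ref{Dsum}. This shows that the
first factor in \eqref{ECS} is at most
\[
\sum_{s = d}^m \frac{| R_s |^2}{W( q - s )} =
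\sum_{p \in I} \frac{| \xi_p |^2}{W( p )} \leq K.
\]
If $S$ is uniformly distributed among the sets of size $q$ then $S_s$ is
uniformly distributed among those of size $q - s$. Averaging \eqref{ECS}
over $S$ now gives~(2).
\end{proof}

\section{Positivity of a signed hypergeometric form}\label{Shahn}

Given $a$, $b > 0$ and an integer $k \geq 0$, let
\begin{equation}\label{EW}
W( p ) := \binom{a}{p} \binom{b}{k - p} \qquad ( p = 0, \ldots, k ).
\end{equation}
When $a$ and $b$ are integers, this is a multiple of the hypergeometric
distribution. Otherwise it may take both signs; signed weights of this form
occur in Grigoriev's lower bound for the knapsack problem~\cite{Grigoriev}.
For $a \geq b > 0$, define
\begin{equation}\label{Enu}
\nu( a, b ) := a + b + 1 - \frac{( a + 1 )^2}{4 b} -
\frac{a + 2}{b} \sqrt{\frac{3 ( b + 2 )}{2}}.
\end{equation}
Since $( a + 1 )^2 \geq 4 a \geq 4 b$, we have that $\nu( a, b ) < a + b$.
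The aim of this section is the following inequality.

\begin{theorem}\label{Tform}
Let $a \geq b > 0$, with $a - b \in \Z$, and let $k \geq 0$ and $r \geq 1$
be integers such that $k + r \leq \nu( a, b )$. Every $r$-term character
sum $F$ on the subsets of $[ k ]$ satisfies
\begin{equation}\label{Eform}
\sum_{p = 0}^k W( p ) M_F( p ) \geq 0.
\end{equation}
\end{theorem}

We first treat polynomials, by means of the Hahn difference operator
\cite[Section~9.5]{KLS}. Our parameters lie outside the classical range, so
we verify the facts that we need. Until the proof of Theorem~\ref{Tform},
no order is assumed between $a$ and $b$. Set
\[
\alpha := a + b, \qquad \gamma := \alpha - k, \qquad
\lambda_l := l ( \alpha + 1 - l ),
\]
and
\[
\cL g( p ) := U( p ) \bigl( g( p + 1 ) - g( p ) \bigr) +
V( p ) \bigl( g( p - 1 ) - g( p ) \bigr),
\]
where $U( p ) := ( a - p ) ( k - p )$ and $V( p ) := p ( b - k + p )$. We
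have that $U( k ) = V( 0 ) = 0$ and
\begin{equation}\label{Ebalance}
W( p ) U( p ) = W( p + 1 ) V( p + 1 ) \qquad ( 0 \leq p < k ),
\end{equation}
so $\cL$ is symmetric for the bilinear form
$\sum_{p = 0}^k W( p ) g( p ) h( p )$. The reflection $p \mapsto k - p$
interchanges $a$ and $b$ in both $W$ and $\cL$.

It is convenient to use the variable $t := p - a$, in which
\begin{equation}\label{EUV}
U = -t ( b - \gamma - t ) \qquad \textrm{and} \qquad
V = ( a + t ) ( \gamma + t ).
\end{equation}
Let $\varphi_0 := 1$ and $\varphi_j := t ( t + 1 ) \cdots ( t + j - 1 )$.
For $j \geq 1$,
\begin{align}
\cL \varphi_j & = -j \varphi_{j - 1} \bigl[
( b - \gamma - t ) ( t + j - 1 ) + ( a + t ) ( \gamma + t ) \bigr]
\notag \\
& = -\lambda_j \varphi_j -
j ( a + 1 - j ) ( \gamma + 1 - j ) \varphi_{j - 1}. \label{Etriangular}
\end{align}
If $2 l < \alpha$ then $\lambda_0 < \cdots < \lambda_l$, so there is a
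unique monic polynomial $h_l$ of degree $l$ with
$\cL h_l = -\lambda_l h_l$. These polynomials are real, and they are
pairwise orthogonal for the form above.

\begin{lemma}\label{Ltail}
Suppose $a \notin \Z$, $a + 1 < k < a + b$ and $2 \gamma \geq b - a$. Let
$l$ be an integer with $0 \leq l < \min\{ a, \gamma \}$, and suppose
$a \gamma - \lambda_l \geq \kappa > 0$. If $p_0 := \lceil a \rceil$ then
$h_l( p_0 ) > 0$ and
\[
\sum_{p = p_0 + 1}^k | W( p ) | \, h_l( p )^2 \leq
\frac{( a + 2 ) ( b + 2 )^2}{4 \kappa^2} \, W( p_0 ) h_l( p_0 )^2.
\]
\end{lemma}

\begin{proof}
As $k > a$, we have that $\gamma < b$, so $2 l < \alpha$ and $h := h_l$ is
defined. Write $h = \sum_{j = 0}^l c_j \varphi_j$, with $c_l = 1$. By
\eqref{Etriangular},
\[
( \lambda_l - \lambda_{j - 1} ) c_{j - 1} =
j ( a + 1 - j ) ( \gamma + 1 - j ) c_j \qquad ( 1 \leq j \leq l ).
\]
Every $c_j$ is thus positive, and $h( p ) > 0$ for all $p > a$.

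If $p_0 \leq p \leq k$ then $U( p ) \leq 0 < V( p )$, and \eqref{EUV} gives
\[
\kappa_p := U( p ) + V( p ) - \lambda_l =
a \gamma - \lambda_l + ( 2 \gamma + a - b ) t + 2 t^2 \geq \kappa.
\]
For such $p$, the eigenvalue equation reads
\begin{equation}\label{Erecurrence}
V( p ) h( p - 1 ) = \kappa_p h( p ) + | U( p ) | \, h( p + 1 ).
\end{equation}
Let $J( p ) := | W( p ) U( p ) | \, h( p ) h( p + 1 )$, so that
$J( k ) = 0$. Multiplying \eqref{Erecurrence} by $| W( p ) | h( p )$ and
using \eqref{Ebalance}, we find that
\[
J( p - 1 ) - J( p ) = \kappa_p | W( p ) | \, h( p )^2
\qquad ( p_0 < p \leq k ).
\]
The sum in the statement is therefore at most $J( p_0 ) / \kappa$.
Furthermore, \eqref{Erecurrence} implies that
$h( p_0 + 1 ) \leq V( p_0 + 1 ) h( p_0 ) / \kappa$. It remains to note that
$W( p_0 ) > 0$ and
\[
| U( p_0 ) | \, V( p_0 + 1 ) \leq
( b - \gamma ) ( a + 2 ) ( \gamma + 2 ) \leq
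\tfrac{1}{4} ( a + 2 ) ( b + 2 )^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tform}]
If $a$ and $b$ are integers, or if $k \leq b + 1$, then $W \geq 0$ and
there is nothing to prove. We suppose that neither holds, so $a$ and $b$
are both non-integers. Since $k < a + b$, the interval
\[
I := \{ p \in \{ 0, \ldots, k \} : p < a + 1 \textrm{ and } k - p < b + 1 \}
\]
is non-empty, and $W$ is positive on it. Let $p_-$ and $p_+$ be its least
and greatest elements. For $p \in I$, the beta integral gives
\[
\frac{1}{W( p )} = ( a + 1 ) ( b + 1 ) \int_0^\infty \! \int_0^\infty
\Bigl( \frac{x}{y} \Bigr)^p
\frac{y^k \std x \std y}{( 1 + x )^{a + 2} ( 1 + y )^{b + 2}},
\]
so $W$ is admissible on $I$.

We next check the hypotheses of Lemma~\ref{Ltail}. Let $n := k + r$ and
\[
\kappa := b ( \alpha + 1 - n ) - \tfrac{1}{4} ( a + 1 )^2.
\]
The assumption $n \leq \nu( a, b )$ says precisely that
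\begin{equation}\label{Ekappa}
\kappa \geq ( a + 2 ) \sqrt{3 ( b + 2 ) / 2}.
\end{equation}
As $\kappa > 0$ and $( a + 1 - 2 b )^2 \geq 0$, we have that
\[
\alpha + 1 - n > \frac{( a + 1 )^2}{4 b} \geq a + 1 - b.
\]
Hence $n < 2 b$, which gives $r < b - 1$. Also,
$\gamma = \alpha - n + r$ exceeds both $r$ and $a - b$. Finally, for
$0 \leq l < r$,
\[
a \gamma - \lambda_l \geq b \gamma - \lambda_{r - 1} =
b ( \alpha + 1 - n ) + ( r - 1 )^2 - ( a + 1 ) ( r - 1 ) \geq \kappa.
\]
Thus Lemma~\ref{Ltail} applies to the indices $p > p_+$, if there are any.
After reflection, it also applies to the indices $p < p_-$, of which there
is at least one because $k > b + 1$. In each case the constant in the lemma
is at most $( a + 2 )^2 ( b + 2 ) / ( 4 \kappa^2 ) \leq 1 / 6$, by
\eqref{Ekappa}.

For a complex polynomial $g$, set
\[
Q( g ) := \sum_{p = 0}^k W( p ) | g( p ) |^2, \quad
\Qin( g ) := \sum_{p \in I} W( p ) | g( p ) |^2, \quad
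\Qout( g ) := \sum_{p \notin I} | W( p ) | \, | g( p ) |^2,
\]
so that $| Q - \Qin | \leq \Qout$. We have shown that, for $0 \leq l < r$,
\begin{equation}\label{Eout}
\Qout( h_l ) \leq \tfrac{1}{6} \bigl(
W( p_- ) h_l( p_- )^2 + W( p_+ ) h_l( p_+ )^2 \bigr),
\end{equation}
and that $h_l( p_- ) \neq 0$. In particular,
$Q( h_l ) \geq \frac{2}{3} \Qin( h_l ) > 0$. By orthogonality, $Q$ is
positive definite on the polynomials of degree less than $r$. If
\[
K( p ) := \sum_{l = 0}^{r - 1} \frac{h_l( p )^2}{Q( h_l )}
\]
then $| g( p ) |^2 \leq K( p ) Q( g )$ for all such polynomials $g$, and
for each $p$ equality holds for some $g \neq 0$.

Let $\theta := \sum_{p \notin I} | W( p ) | K( p )$, so that
$\Qout( g ) \leq \theta Q( g )$ whenever $\deg g < r$. Given $p \in I$, the
extremal polynomial $g$ satisfies
\[
W( p ) K( p ) Q( g ) = W( p ) | g( p ) |^2 \leq \Qin( g ) \leq
( 1 + \theta ) Q( g ),
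\]
whence $W( p ) K( p ) \leq 1 + \theta$. Dividing \eqref{Eout} by $Q( h_l )$
and summing over $l$ now gives $\theta \leq ( 1 + \theta ) / 3$, that is,
$\theta \leq 1 / 2$. It follows that $Q( g ) \leq 2 \Qin( g )$, and so
\[
| g( q ) |^2 \leq 2 K( q ) \Qin( g )
\qquad \textrm{whenever } q \notin I \textrm{ and } \deg g < r.
\]
Theorem~\ref{T2} transfers this inequality to character sums. Hence
\[
\sum_{q \notin I} | W( q ) | M_F( q ) \leq
2 \theta \sum_{p \in I} W( p ) M_F( p ) \leq
\sum_{p \in I} W( p ) M_F( p ),
\]
which implies \eqref{Eform}.
\end{proof}

\section{Positivity of Hadamard powers and their derivatives}\label{Spowers}

Let $a \geq b > 0$, with $\beta := a - b \in \Z$ and $\alpha := a + b$, and
let $f := \Psi_{\alpha, \beta}$. If $n < \alpha$ then $f$ is $n$ times
continuously differentiable on $\C \cong \R^2$, and
\begin{equation}\label{Ederiv}
\partial^p \overline{\partial}{}^q f =
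( a )_p ( b )_q \, \Psi_{\alpha - p - q, \, \beta - p + q}
\qquad ( p + q \leq n ),
\end{equation}
where $( a )_p := a ( a - 1 ) \cdots ( a - p + 1 )$. For Hermitian matrices
$A$, $E_1$, \ldots, $E_k$ of the same size, with $k \leq n$, we write
\[
D^k f[ A; E_1, \ldots, E_k ] :=
\frac{\partial^k}{\partial t_1 \cdots \partial t_k}
f[ A + t_1 E_1 + \cdots + t_k E_k ] \Big|_{t_1 = \cdots = t_k = 0},
\]
where the $t_j$ are real. This expression is computed entry by entry and is
real-linear in each $E_j$.

\begin{theorem}\label{Tmain}
Let $f$ be as above and let $n$ be a positive integer with
$n \leq \nu( a, b )$. If $0 \leq k < n$ and
$A, E_1, \ldots, E_k \in \cP_{n - k}( \C )$ then
$D^k f[ A; E_1, \ldots, E_k ]$ is positive semidefinite. In particular,
$\Psi_{\alpha, \beta}$ and $\Psi_{\alpha, -\beta}$ preserve positivity on
$\cP_n( \C )$.
\end{theorem}

The proof uses the reduction to rank one of FitzGerald and Horn~\cite{FH}.
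We apply it to the whole derivative $D^k f$, since the separate terms
\eqref{Ederiv} need not preserve positivity.

\begin{proof}
Recall that $n \leq \nu( a, b ) < \alpha$. We use downward induction on
$k$, starting from the case $k = n$ of empty matrices. Let $k < n$ and
$r := n - k$.

Let $\bu$ be the last column of $A$ divided by $\sqrt{a_{r r}}$, or the
zero vector if $a_{r r} = 0$. The matrix $B := A - \bu \bu^*$ is positive
semidefinite, and its last row and column vanish. We have that
\begin{multline*}
D^k f[ A; E_1, \ldots, E_k ] = D^k f[ \bu \bu^*; E_1, \ldots, E_k ] \\
+ \int_0^1 D^{k + 1} f[ \bu \bu^* + t B; E_1, \ldots, E_k, B ] \std t.
\end{multline*}
The last row and column of the integrand vanish, and its leading
$( r - 1 ) \times ( r - 1 )$ block is positive semidefinite by the
inductive hypothesis. It remains to treat the first term on the right.

By multilinearity, we may suppose that $E_j = \bv_j \bv_j^*$, where
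$\bv_j = ( v_{i j} )_{i = 1}^r$. Each function in \eqref{Ederiv} is a
constant multiple of a multiplicative function that commutes with complex
conjugation, so
\[
D^k f[ \bu \bu^*; E_1, \ldots, E_k ] =
\sum_{S \subseteq [ k ]} ( a )_{| S |} ( b )_{k - | S |} \,
\bw_S \bw_S^*,
\]
where the vector $\bw_S$ has $i$th entry
\[
w_{S, i} := \Psi_{\alpha - k, \, \beta + k - 2 | S |}( u_i )
\prod_{j \in S} v_{i j} \prod_{j \notin S} \overline{v_{i j}}.
\]
Define
$\omega_{i j} := \overline{u_i} v_{i j} / ( u_i \overline{v_{i j}} )$ if
$u_i v_{i j} \neq 0$, and $\omega_{i j} := 1$ otherwise. Then
$\omega_{i j} \in \T$ and
$w_{S, i} = w_{\emptyset, i} \prod_{j \in S} \omega_{i j}$; both sides are
zero if $u_i v_{i j} = 0$ for some $j$. Thus, for any $\bx \in \C^r$, the
function $F( S ) := \bx^* \bw_S$ is an $r$-term character sum, and
\[
\bx^* D^k f[ \bu \bu^*; E_1, \ldots, E_k ] \, \bx =
\sum_{p = 0}^k ( a )_p ( b )_{k - p} \binom{k}{p} M_F( p ) =
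k! \sum_{p = 0}^k W( p ) M_F( p ).
\]
This is non-negative by Theorem~\ref{Tform}, which completes the induction.
The final assertion is the case $k = 0$, together with the identity
$\Psi_{\alpha, -\beta} = \overline{\Psi_{\alpha, \beta}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
If $n \leq 16$ then $2 n - 6 \leq 8 n / 7 + 2 \sqrt{n}$, and
Theorem~\ref{TGKR} applies. Suppose that $n \geq 17$. The function
$\Psi_{\alpha + | \beta |, \beta}$ is the product of $\Psi_{\alpha, 0}$
with $z^{| \beta |}$ or $\overline{z}^{| \beta |}$, so by the Schur product
theorem it suffices to take $\beta = 0$.

Let $b := \alpha / 2 \geq b_0 := 4 n / 7 + \sqrt{n}$, and note that
$13 < b_0 \leq n$. Since $( 15 / 13 )^{3 / 2} \sqrt{3 / 2} < 7 / 4$,
\begin{align*}
\nu( b, b ) & = \frac{7 b}{4} + \frac{1}{2} - \frac{1}{4 b} -
\Bigl( 1 + \frac{2}{b} \Bigr)^{3 / 2} \sqrt{\frac{3 b}{2}} \\
& \geq \tfrac{7}{4} \bigl( b - \sqrt{b} \bigr) \geq
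\tfrac{7}{4} \bigl( b_0 - \sqrt{b_0} \bigr) \geq
\tfrac{7}{4} \bigl( b_0 - \sqrt{n} \bigr) = n.
\end{align*}
The result now follows from Theorem~\ref{Tmain}.
\end{proof}

The derivative bounds also give complex versions of the order properties
studied for real matrices in \cite{Hiai, GKR-real}. Here $A \geq B$ means
that $A - B$ is positive semidefinite.

\begin{corollary}
Let $f$ be as in Theorem~\ref{Tmain} and let $A$, $B \in \cP_n( \C )$.
\begin{enumerate}
\item If $n + 1 \leq \nu( a, b )$ and $A \geq B$ then $f[ A ] \geq f[ B ]$.
\item If $n + 2 \leq \nu( a, b )$ and $A \geq B$ then
$f[ t A + ( 1 - t ) B ] \leq t f[ A ] + ( 1 - t ) f[ B ]$ for all
$t \in [ 0, 1 ]$.
\item If $n + 2 \leq \nu( a, b )$ then $f[ A + B ] \geq f[ A ] + f[ B ]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{Tmain} with $n + 1$ or $n + 2$ in place of $n$. Parts
(1) and (2) hold because the first and second derivatives, respectively, of
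$t \mapsto f[ B + t ( A - B ) ]$ are positive semidefinite on $[ 0, 1 ]$.
For (3), as $f( 0 ) = 0$,
\[
f[ A + B ] - f[ A ] - f[ B ] =
\int_0^1 \! \int_0^1 D^2 f[ s A + t B; A, B ] \std s \std t. \qedhere
\]
\end{proof}

\begin{remark}
The constant $8 / 7$ comes from the requirement that
$b \gamma > \lambda_{r - 1}$. If $a = b$, $k = x \alpha$ and $r = y \alpha$
then, to leading order, this reads $1 - x > 2 y ( 1 - y )$. It holds
whenever $x + y < 7 / 8$, and equality occurs at
$( x, y ) = ( 5 / 8, 1 / 4 )$. Theorem~\ref{T2} loses nothing for any
single slice. However, the proof of Theorem~\ref{Tform} treats every weight
outside $I$ as negative, although these weights alternate in sign. We do
not know how to exploit this cancellation for general character sums.
\end{remark}

\begin{question}
Let $a = b > 0$. Does \eqref{Eform} hold for every $r$-term character sum
whenever $k + r < 2 b$? If so, the proof of Theorem~\ref{Tmain} would give
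$\amin( n, \beta ) \leq | \beta | + n$, and the critical exponent in Zhan's
question would be determined to within an additive constant.
\end{question}

\subsection*{List of symbols}

\begin{itemize}
\item $\cP_n( \C )$ is the cone of $n \times n$ positive semidefinite
complex matrices.
\item $f[ A ]$ is the entrywise image of $A$ under $f$, and
$D^k f[ A; E_1, \ldots, E_k ]$ is its derivative in the directions
$E_1, \ldots, E_k$.
\item $\Psi_{\alpha, \beta}$ is the map
$r e^{i \theta} \mapsto r^\alpha e^{i \beta \theta}$, with critical
exponent $\amin( n, \beta )$.
\item $M_F( p )$ is the mean of $| F( S ) |^2$ over the subsets
$S \subseteq [ k ]$ of size $p$.
\item $\Delta$ is the probability simplex in $\R^r$ and $\T$ is the unit
circle.
\item $R^\sharp$ and $\Lambda_s$ are given in Definition~\ref{Dlift}.
\item $W$ is an admissible weight in Theorem~\ref{T2}, and is given by
\eqref{EW} from Section~\ref{Shahn} onwards.
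\item $\nu( a, b )$ is given by \eqref{Enu}.
\item $( a )_p$ is the falling factorial.
\end{itemize}

\end{document}
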